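\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\mathscr{P}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of the Lev--Liu criterion]
{A short proof of the Lev--Liu criterion for multi-tiling by lattice translates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lev and Liu used Hadwiger functionals to determine when a polytope in $\R^d$
multi-tiles along a lattice, and when two polytopes are equidecomposable by
lattice translations. We give a short proof of their theorem, without Fourier
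analysis, by showing that each Hadwiger functional is an integral of an
iterated jump of the covering function.
\end{abstract}

\maketitle

% =========================================================

\section{Introduction}

Throughout, a \emph{polytope} in $\R^d$ is a finite union of $d$-dimensional
simplices whose interiors are disjoint. It may be non-convex or disconnected.
A \emph{lattice} is the set of integer combinations of a basis of $\R^d$.

\subsection{}
Fix a lattice $L$. The \emph{covering function} of a polytope $A$ is
\begin{equation}
\label{eq:cover}
f_A(x) = \sum_{\lam \in L} \chi_A(x + \lam),
\end{equation}
where $\chi_A$ denotes the indicator function. It counts the translates of $A$
along $L$ that contain $x$. If $f_A = k$ almost everywhere, one says that $A$
\emph{tiles at level $k$} along $L$. This leads to the question:

\emph{Which conditions on the faces of $A$ make $f_A$ constant almost everywhere?}

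Bolle \cite{Bol94} answered it for convex polygons, and Kolountzakis
\cite{Kol00} for a larger family of polygons. Gravin, Robins and Shiryaev
\cite{GRS12} found a sufficient condition in every dimension, and a necessary
one for convex polytopes. The full answer is due to Lev and Liu \cite{LL19}.
The purpose of this note is to give a simpler proof of their result.

\subsection{}
We recall the definitions needed to state it. For $0 \leq r \leq d-1$, an
\emph{$r$-flag} $\Phi$ is a chain of affine subspaces
\[
V_r \subset V_{r+1} \subset \cdots \subset V_d = \R^d, \qquad \dim V_j = j,
\]
in which, for each $j < d$, one side of $V_j$ in $V_{j+1}$ is designated as
positive and the other as negative. The \emph{weight} of a polytope $A$ at
$\Phi$ is
\begin{equation}
\label{eq:weight}
\omega_\Phi(A) = \sum \eps_r \eps_{r+1} \cdots \eps_{d-1} \vol_r(F_r).
\end{equation}
The sum is over the chains of faces $F_r \subset \cdots \subset F_d = A$ with
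$\dim F_j = j$ and $F_j \subset V_j$, and $\eps_j = \pm 1$ is the sign of the
side of $V_j$ from which $F_{j+1}$ adjoins $F_j$.

Write $\Phi + \lam$ for the translate of $\Phi$, signs included, and
$\Phi + L$ for the set of distinct flags $\Phi + \lam$ with $\lam \in L$.
The \emph{Hadwiger functional} of $\Phi$ is
\begin{equation}
\label{eq:hadwiger}
H_\Phi(A,L) = \sum_{\Psi \in \Phi + L} \omega_\Psi(A).
\end{equation}
Hadwiger introduced such functionals for the group of all translations, see
\cite{Had57}. Grepstad and Lev \cite{GL15} adapted them to subgroups.

\begin{thm}[Lev and Liu \cite{LL19}]
\label{thm:tiling}
A polytope $A$ tiles at some level along $L$ if and only if
$H_\Phi(A,L) = 0$ for all $r$-flags $\Phi$, $0 \leq r \leq d-1$.
\end{thm}

\subsection{}
Two polytopes $A$ and $B$ are \emph{$L$-equidecomposable} if there are
polytopes $A_1, \dots, A_n$ and vectors $\lam_1, \dots, \lam_n \in L$ such that
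$A = \bigcup A_i$ and $B = \bigcup (A_i + \lam_i)$, the pieces in each union
having disjoint interiors. The same functionals decide this relation.

\begin{thm}[Lev and Liu \cite{LL19}]
\label{thm:equi}
Two polytopes $A$ and $B$ are $L$-equidecomposable if and only if
$\vol_d(A) = \vol_d(B)$ and $H_\Phi(A,L) = H_\Phi(B,L)$ for all $r$-flags
$\Phi$, $0 \leq r \leq d-1$.
\end{thm}

Both statements follow from the main theorem of \cite{LL19}, which extends
Theorem~\ref{thm:tiling} to integer combinations of polytopes. We prove it in
that generality as Theorem~\ref{thm:main}.

\subsection{}
In \cite{LL19} the two implications are proved by different methods. For
sufficiency, tiling is expressed through Poisson summation, and a measure is
attached to each flag. The Fourier transforms of these measures are shown to
vanish on the dual lattice by an induction on $r$, whose step uses the
divergence theorem and a regrouping of the boundary terms. For necessity, the
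problem is reduced by equidecomposition to a fundamental parallelepiped, whose
functionals are computed separately.

Here both implications come from one identity. Take the jump of $f_A$ across
$V_{d-1}$, then the jump of the resulting function across $V_{d-2}$, and so on
down to $V_r$. We show that $H_\Phi(A,L)$ is the integral of this last jump
over a fundamental domain in $V_r$ (Lemma~\ref{lem:key}). If $f_A$ is constant,
all these jumps are zero. If it is not, we keep passing to a nonzero jump until
we reach a constant one, and the integral of that jump cannot vanish.

\subsection{}
Jumps are a familiar tool in this subject. The closest earlier use is in
\cite{GRS12}: iterated differences of the tiling identity give the necessary
condition in Section~3 of that paper, and the absence of jumps across facets
gives the sufficient condition in Section~4. Functionals attached to flags, on
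functions that are constant on the cells of a hyperplane arrangement, were
studied by Varchenko and Gelfand \cite{VG87}. Our descent through the
dimensions is a spatial counterpart of the induction in \cite[Lemma 4.2]{LL19}.

More recently, Freyer and Hofst\"atter \cite{FH26}, building on work of
Higashitani, Murai and Yoshinaga, used jumps of the covering function to recover
a convex body, and considered integrals of jumps over subtori of codimension
one. Khovanskii, Kiritchenko and Timorin \cite{KKT26} used arrangements of
subtori to show that Hadwiger functionals generate all $\Z^d$-invariant simple
valuations on \emph{rational} polytopes. This is a dual form of
Theorem~\ref{thm:equi} in the rational case. Our contribution is the identity
in Lemma~\ref{lem:key}, which needs no rationality, and the resulting proof.

% =========================================================

\section{Examples}

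Two small cases show the mechanism. They are not used in the proof.

\subsection{}
Let $A \subset \R$ be a finite union of disjoint intervals $[a_i, b_i]$, and
let $\Phi$ be the $0$-flag at a point $x$, with the positive side on the right.
As we pass $x$ from left to right, $f_A$ gains one for each $a_i \in x + L$ and
loses one for each $b_i \in x + L$. The net change is $H_\Phi(A,L)$. So in
dimension one, Theorem~\ref{thm:tiling} says that $f_A$ is constant exactly
when it has no jumps.

\subsection{}
Let $L = \Z^2$ and let $A$ be the triangle with vertices $(0,0)$, $(1,0)$,
$(0,1)$. Then $f_A$ equals $1$ just above the horizontal axis and $0$ just
below it. Its upward jump across the axis is the constant $1$. This function
has no jumps of its own, and accordingly the two ends of the horizontal edge
cancel in the functionals of $0$-flags. But its integral over one period is
$1$, and this is the functional of the $1$-flag given by the axis.

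% =========================================================

\section{Preliminaries}

\subsection{Notation}
A $j$-dimensional affine subspace carries its Lebesgue measure $\vol_j$, which
for $j = 0$ is a unit mass. Functions on the subspace are identified if they
agree almost everywhere, and the words ``constant'' and ``zero'' are meant in
this sense.

The facets of a $j$-dimensional polytope $F$, convex or not, are
$(j-1)$-dimensional polytopes which partition its relative boundary up to
$\vol_{j-1}$-measure zero, each adjoined by $F$ from a single side. In
\eqref{eq:weight}, each $F_j$ is a facet of $F_{j+1}$. The way in which
boundaries are divided into facets does not affect the weights, as
Proposition~\ref{prop:weight} will show.

\subsection{The polytope group}
The \emph{polytope group} $\PG^d$ consists of the finite formal sums
$P = \sum m_i [A_i]$, with $m_i \in \Z$ and $A_i$ polytopes, modulo the
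relations $[A \cup B] = [A] + [B]$ for polytopes with disjoint interiors.
We define $\chi_P$, $f_P$, $\vol_d(P)$, $\omega_\Phi(P)$ and $H_\Phi(P,L)$ by
linearity. (It is classical that $\omega_\Phi$ respects the relations. This
also follows from the case $P = [A]$ of Proposition~\ref{prop:weight}.)

\subsection{Tiling}
An element $P \in \PG^d$ \emph{tiles at level $k$} along $L$ if $f_P = k$.
If $Q$ is a fundamental parallelepiped of $L$, then
\begin{equation}
\label{eq:volume}
\int_Q f_P = \sum_{\lam \in L} \int_{Q + \lam} \chi_P = \vol_d(P).
\end{equation}

\subsection{Equidecomposability}
The next fact is needed only for Theorem~\ref{thm:equi}. It is
\cite[Proposition 3.3]{LL19}, see also \cite[Corollary 1]{AR26}, and we include
a proof.

\begin{prop}
\label{prop:equi}
Two polytopes $A$ and $B$ are $L$-equidecomposable if and only if $f_A = f_B$.
\end{prop}

\begin{proof}
Moving a piece by a vector of $L$ does not change its covering function, so
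the condition is necessary. Conversely, only finitely many of the polytopes
$A - \lam$ and $B - \lam$ $(\lam \in L)$ meet $Q$. The hyperplanes of their
facets cut $Q$ into convex polytopes $C_1, \dots, C_n$. The pieces $C_i + \lam$
have disjoint interiors, and each of $A$ and $B$ is a union of finitely many of
them. The number of translates of $C_i$ used in $A$ is the value of $f_A$ on
$C_i$, and likewise for $B$. If $f_A = f_B$, these translates can therefore be
matched one to one, for each $i$.
\end{proof}

\subsection{Jumps}
Let $V$ be an affine subspace. We call $g \colon V \to \Z$ a
\emph{step function} if every open ball in $V$ can be cut, by finitely many
hyperplanes of $V$, into open convex cells on each of which $g$ is constant.
The functions $\chi_P$ are step functions on $\R^d$. So are the functions
$f_P$, since the sum \eqref{eq:cover} is \emph{locally finite}: on each ball,
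all but finitely many of its terms vanish.

Let $g$ be a step function on $V$, and let $W$ be a hyperplane of $V$ with a
chosen positive side. For almost every $x \in W$, the function $g$ is constant
on each of the two halves into which $W$ divides a small ball around $x$.
Indeed, within any given ball this holds whenever $x$ lies on no cutting
hyperplane other than $W$. Define the \emph{jump}
\[
J_W g(x) = (\text{value on the positive half}) - (\text{value on the negative half}).
\]
The other cutting hyperplanes divide the part of $W$ in the given ball into
cells on which $J_W g$ is constant. So $J_W g$ is a step function on $W$.

The operation $J_W$ is linear, and $J_W g(x)$ depends only on $g$ near $x$.
Hence it may be applied term by term to a locally finite sum, and the resulting
sum is again locally finite.

\begin{prop}
\label{prop:const}
A step function on $V$ whose jumps across all hyperplanes of $V$ are zero is
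constant.
\end{prop}

\begin{proof}
Cut a ball into cells on which the function is constant, and erase one of the
cutting hyperplanes, say $W$. Each new cell is either an old one, or consists
of two old ones joined along a nonempty open subset of $W$. The values on these
two agree, since the jump across $W$ is zero. So the function is constant on
the new cells as well. Erasing the hyperplanes one at a time, we find that it
is constant on the ball, which was arbitrary.
\end{proof}

\subsection{Flags}
For a step function $g$ on $\R^d$ and an $r$-flag $\Phi$, the
\emph{iterated jump}
\[
J_\Phi g = J_{V_r} J_{V_{r+1}} \cdots J_{V_{d-1}} g
\]
is a step function on $V_r$. In this notation, the definition of the weight
reads as follows.

\begin{prop}
\label{prop:weight}
Let $P \in \PG^d$ and let $\Phi$ be an $r$-flag. Then $J_\Phi \chi_P$ is
integrable, and
\[
\omega_\Phi(P) = \int_{V_r} J_\Phi \chi_P.
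\]
Moreover, $J_\Psi \chi_P = 0$ for all but finitely many $\Psi \in \Phi + L$.
\end{prop}

\begin{proof}
By linearity we may take $P = [A]$. If $F \subset V_{j+1}$ is a
$(j+1)$-dimensional polytope, then $J_{V_j} \chi_F$ equals $\pm 1$ on each facet
of $F$ lying in $V_j$, according to the side from which $F$ adjoins it, and is
zero elsewhere. Applying this for $j = d-1, \dots, r$ gives
\[
J_\Phi \chi_A = \sum \eps_r \eps_{r+1} \cdots \eps_{d-1} \, \chi_{F_r},
\]
with the same chains and signs as in \eqref{eq:weight}. Now integrate. The last
assertion holds because $A$ has finitely many $r$-dimensional faces, and each
lies in the $r$-dimensional subspace of at most one translate of $\Phi$.
\end{proof}

% =========================================================

\section{Proof of main result}

\subsection{}
The theorem to be proved is the following.

\begin{thm}[{Lev and Liu \cite[Theorem 4.1]{LL19}}]
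\label{thm:main}
Let $L$ be a lattice in $\R^d$. An element $P \in \PG^d$ tiles at some level
along $L$ if and only if $H_\Phi(P,L) = 0$ for all $r$-flags $\Phi$,
$0 \leq r \leq d-1$.
\end{thm}

Theorem~\ref{thm:tiling} is the case $P = [A]$.

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Put $P = [A] - [B]$. By Proposition~\ref{prop:equi}, $A$ and $B$ are
$L$-equidecomposable exactly when $f_P = 0$. By \eqref{eq:volume}, this holds
exactly when $\vol_d(P) = 0$ and $f_P$ is constant. By Theorem~\ref{thm:main},
$f_P$ is constant exactly when $H_\Phi(A,L) = H_\Phi(B,L)$ for all $\Phi$.
\end{proof}

\subsection{}
Given an $r$-flag $\Phi$, let $L_\Phi$ be the group of vectors in $L$ that are
parallel to $V_r$. These are precisely the $\lam \in L$ with
$\Phi + \lam = \Phi$. Being discrete, $L_\Phi$ is generated by $s$ linearly
independent vectors, where $0 \leq s \leq r$. Choose affine coordinates
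$t_1, \dots, t_r$ on $V_r$ with these as the first $s$ basis vectors, and put
\[
D_\Phi = \{ x \in V_r : 0 \leq t_i(x) < 1 \text{ for } 1 \leq i \leq s \}.
\]
The translates of $D_\Phi$ along $L_\Phi$ partition $V_r$. The volume
$\vol_r(D_\Phi)$ is positive, and it is infinite when $s < r$.

\begin{lem}
\label{lem:key}
For every $P \in \PG^d$ and every flag $\Phi$, the function $J_\Phi f_P$ is
integrable on $D_\Phi$, and
\begin{equation}
\label{eq:key}
H_\Phi(P,L) = \int_{D_\Phi} J_\Phi f_P.
\end{equation}
\end{lem}

\begin{proof}
Taking jumps term by term in the definition of $f_P$, we get
\[
J_\Phi f_P(x) = \sum_{\lam \in L} (J_{\Phi + \lam} \chi_P)(x + \lam),
\qquad x \in V_r.
\]
The vectors $\lam$ for which $\Phi + \lam$ is a given flag $\Psi \in \Phi + L$
form a coset of $L_\Phi$. So the corresponding sets $D_\Phi + \lam$ partition
the $r$-dimensional subspace $V_r(\Psi)$ of $\Psi$. Hence
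\[
\int_{D_\Phi} J_\Phi f_P
= \sum_{\lam \in L} \int_{D_\Phi + \lam} J_{\Phi + \lam} \chi_P
= \sum_{\Psi \in \Phi + L} \int_{V_r(\Psi)} J_\Psi \chi_P,
\]
which is $H_\Phi(P,L)$ by Proposition~\ref{prop:weight}. The same computation
with each term replaced by its absolute value gives
$\sum_\Psi \int |J_\Psi \chi_P|$, which is finite by that proposition. This
proves the integrability and justifies the rearrangements.
\end{proof}

\subsection{}
Both implications now follow from \eqref{eq:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f_P$ is constant, then $J_\Phi f_P = 0$ for every flag $\Phi$, and so
$H_\Phi(P,L) = 0$.

Suppose that $f_P$ is not constant. By Proposition~\ref{prop:const} it has a
nonzero jump across some hyperplane $V_{d-1}$. If this jump is not constant,
then it has in turn a nonzero jump across some hyperplane $V_{d-2}$ of
$V_{d-1}$, and so on. Every function on a point is constant, so the process
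stops, at an $r$-flag $\Phi$ for which $J_\Phi f_P$ is a constant $c \neq 0$.
Then Lemma~\ref{lem:key} shows that $\vol_r(D_\Phi)$ is finite and that
\begin{equation}
\label{eq:witness}
H_\Phi(P,L) = c \vol_r(D_\Phi) \neq 0.
\end{equation}
This proves the theorem.
\end{proof}

% =========================================================

\section{Remark}

The proof gives a little more than was stated. Call an $r$-flag $\Phi$
\emph{rational} if $V_r$ is parallel to $r$ linearly independent vectors of $L$;
in particular, all $0$-flags are rational. These are exactly the flags for which
$D_\Phi$ has finite volume. That volume is then $\det(L_\Phi)$, the covolume of
$L_\Phi$ in its span, understood as $1$ when $r = 0$. It is enough to test the
rational flags, and to test them by an inequality.

\begin{thm}
An element $P \in \PG^d$ tiles at some level along $L$ if and only if
\[
|H_\Phi(P,L)| < \det(L_\Phi)
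\]
for all rational $r$-flags $\Phi$, $0 \leq r \leq d-1$.
\end{thm}

\begin{proof}
If $P$ tiles, the left-hand side is zero by Theorem~\ref{thm:main}. If it does
not, then the flag in \eqref{eq:witness} is rational and $c$ is a nonzero
integer, so the inequality fails for that flag.
\end{proof}

% =========================================================

\end{document}
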